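\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bz}{\mathbf{z}}

\title[Heat equations with measurable diffusion coefficients]{Weak well-posedness for multiplicative stochastic heat equations with measurable coefficients via regularization by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
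We consider systems of stochastic heat equations on the circle with multiplicative space-time white noise, perturbed by an additive cylindrical fractional Brownian motion. If the Hurst parameter lies in $(1/4,1/2)$, we prove weak existence and uniqueness in law for every bounded measurable diffusion coefficient. Neither continuity nor ellipticity is needed. For systems the threshold $1/2$ is sharp. For scalar equations we also show that one fixed real-valued path, typical for a fractional Brownian motion of small Hurst parameter, restores weak well-posedness for all uniformly locally square integrable coefficients at once.
\end{abstract}
\maketitle

\section{Introduction}

We start from the system of stochastic heat equations
\[
dY=\Delta Y\,dt+\sigma(Y)\,dB,\qquad Y_0=y_0,
\]
on the circle $\T=\R/\mathbb Z$, where $Y$ takes values in $\R^d$ and $B$ is a space-time white noise with values in $\R^n$. For Lipschitz $\sigma$ the problem is well posed \cite{Wal86}. Below this regularity, uniqueness is delicate. For the scalar equation on the line, pathwise uniqueness holds if $\sigma$ is H\"older continuous of order at least $3/4$ \cite{MP11,LXY26}, while for $\sigma(y)=|y|^\gamma$ with $\gamma<3/4$ even uniqueness in law fails \cite{MMP14}. If $\sigma\sigma^*$ is uniformly positive, Han recently proved uniqueness in law for every positive H\"older exponent when $d=1$ \cite{Han26b}, and for exponents above $2/3$ in the case of systems \cite{Han26a}.

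It is natural to ask whether an additive noise can replace these assumptions. For irregular drifts this is well understood, both for ordinary differential equations \cite{CG16,HP21} and for heat equations \cite{GP93,ABLM24}. There are also well-posedness results for irregular coefficients in front of a fractional Brownian motion of Hurst parameter above $1/2$ \cite{GH20}, or of a time independent noise \cite{CH21}. For It\^o equations, Bechtold and Hofmanov\'a \cite{BH22} showed that an additive fractional path yields weak solutions for diffusion coefficients in $L^p$. Bechtold and Harang \cite{BHa23} extended this to heat equations with a Hilbert--Schmidt noise coefficient. These two works argue by compactness and do not give uniqueness. The obstacle is that a diffusion coefficient cannot be removed by Girsanov's theorem, and that averaging along a path smooths $\sigma\sigma^*$ but does not make $|\sigma(y)-\sigma(y')|^2$ of order $|y-y'|^2$.

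We prove that additive noise does restore uniqueness in law, for arbitrary bounded measurable coefficients and with white multiplicative noise. We study
\begin{equation}\label{main}
dY=\Delta Y\,dt+\sigma(t,x,Y)\,dB+dW^H,\qquad Y_0=y_0\in C(\T;\R^d),
\end{equation}
where $W^H$ is a cylindrical fractional Brownian motion on $L^2(\T;\R^d)$. We work on the time interval $[0,1]$; another finite horizon only changes constants. Given an $\R^d$-valued white noise $\eta$ on $(-\infty,1]\times\T$, we set
\[
W^H_t(\varphi)=\frac1{\Gamma(H+\frac12)}\int\big((t-r)_+^{H-\frac12}-(-r)_+^{H-\frac12}\big)\varphi(x)\cdot\eta(dr,dx),\qquad Z_t=\int_0^tP_{t-r}\,dW^H_r .
\]
The process $Z$ is function valued exactly when $H>1/4$, and it is then a continuous Gaussian field \cite{DPM02,TTV03}.

\begin{definition}\label{def}
A weak solution of \eqref{main} consists of a filtered probability space, noises $B$ and $\eta$, and a continuous adapted field $Y=X+Z$ such that, for every $z=(t,x)$,
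\begin{equation}\label{mild}
X(z)=P_ty_0(x)+\int p(z-z')\,\sigma(z',Y(z'))\,B(dz').
\end{equation}
We require that $(B,\eta)$ up to time $t$ is $\F_t$-measurable, and that after time $t$ it is an $\R^{n+d}$-valued white noise independent of $\F_t$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thmA}
Let $H\in(1/4,1/2)$ and $d,n\ge1$, and let $\sigma:[0,1]\times\T\times\R^d\to\R^{d\times n}$ be bounded and Borel measurable. Then \eqref{main} has a weak solution, and the joint law of $(Y,W^H)$ is unique. If $\sigma_j$ are uniformly bounded Borel coefficients with $\sigma_j\sigma_j^*\to\sigma\sigma^*$ almost everywhere, then the corresponding solutions converge to $Y$ in law in $C([0,1]\times\T;\R^d)$.
\end{theorem}

Since $Y$ can be rescaled, the amplitude of $W^H$ may be arbitrarily small. The condition $H<1/2$ says that the additive noise is strictly rougher than the multiplicative one. For systems it cannot be relaxed.

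\begin{theorem}\label{thmB}
Let $H\in[1/2,1)$, $d=n\ge2$ and $y_0=0$. There is a bounded Borel coefficient $\sigma$ for which \eqref{main} has two weak solutions with different laws.
\end{theorem}

Our third result is set in the pathwise framework of \cite{BH22,BHa23}. Here the perturbation is one fixed path, constant in space, and the coefficient may be unbounded.

\begin{theorem}\label{thmC}
Let $w^H$ be a real fractional Brownian motion with $H<1/46$. Almost every path $w$ of $w^H$ has the following property. For every Borel $\sigma:\R\to\R$ with $\sup_y\int_y^{y+1}\sigma^2<\infty$ and every $x_0\in C^{1/2}(\T)$, the equation
\begin{equation}\label{pathwise}
dX=\Delta X\,dt+\sigma(X-w_t)\,dB,\qquad X_0=x_0,
\end{equation}
has a continuous weak mild solution which is almost surely $\frac1{20}$-H\"older continuous in time, uniformly in space. All such solutions have the same law.
\end{theorem}

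For bounded $\sigma$, every continuous weak mild solution has this H\"older regularity.

\begin{example}
Let $d=n=1$, $y_0=0$ and $\sigma=1_{\R\setminus\{0\}}$. Without perturbation, both $0$ and the Gaussian solution of $dY=\Delta Y\,dt+dB$ solve the equation. Theorems \ref{thmA} and \ref{thmC} give a unique law for this coefficient, and for the indicator of any other Borel set. Theorem \ref{thmC} also covers the singular coefficients $|y|^{-\gamma}1_{|y|\le K}$ with $\gamma<1/2$, which are the one-dimensional examples of \cite{BH22}.
\end{example}

To prove Theorem \ref{thmA} we iterate It\^o's formula and expand the characteristic functional of an arbitrary solution around the case $\sigma=0$. The $k$-th term contains $k$ values of $\sigma\sigma^*$ and $2k$ derivatives in the direction of heat kernels. A heat kernel is not a Cameron--Martin direction for $Z$. However, it is only evaluated at finitely many points, so it can be cut off near its pole. All derivatives then turn into one Gaussian weight. The main point is that the integral of this weight grows only exponentially in $k$, with a ratio that is small on short time intervals. The expansion therefore converges and determines the law.

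\begin{rem}[Comparison with earlier methods]
Trading derivatives of rough functions at successive times for Gaussian weights is an idea of Davie \cite{Dav07}. The closest precursor of our expansion is \cite{Han26b}, where It\^o's formula is iterated in a similar way to finite depth, within a coupling argument, and the singularities are compensated by H\"older continuity of $\sigma$. We sum all orders and use only $\|\sigma\|_\infty$. Theorem \ref{thmB} plays the role of Nadirashvili's example \cite{Nad97} for finite-dimensional diffusions. The existence part of Theorem \ref{thmC} follows the scheme of \cite{BH22}, while its uniqueness part rests on a separate coupling argument.
\end{rem}

\begin{rem}[Scope]
In Theorem \ref{thmA} the solution does not anticipate $W^H$, whereas in Theorem \ref{thmC} the path $w$ is frozen. We do not expect the bound $1/46$ to be optimal, and we make no claim about pathwise uniqueness.
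\end{rem}

\subsection*{Notation}
We write $z=(t,x)$, $z_i=(t_i,x_i)$ and $|z|=\max(|t|^{1/2},|x|)$, where $|x|$ is the distance to $0$ in $\T$. The heat semigroup is $P_t$, and $p(z)$ is its kernel, extended by zero for $t\le0$. It is smooth away from the origin, and on bounded time intervals
\begin{equation}\label{heat}
p(z)\lesssim|z|^{-1},\qquad|\partial_xp(z)|\lesssim|z|^{-2},\qquad|\partial_tp(z)|\lesssim|z|^{-3}.
\end{equation}
We put $a=\sigma\sigma^*$. We denote by $X^r$ the right-hand side of \eqref{mild} with the integral restricted to times $t'\le r$. Thus $X^r(z)=X(z)$ for $t\le r$, and $X^r(z)=P_{t-r}X_r(x)$ for $t\ge r$. For $H\in(1/4,1/2)$ we set
\[
\alpha=\tfrac12-H,\qquad\tfrac1q=\tfrac12+\alpha,\qquad\|h\|_{2,q}=\Big(\int_\T\Big(\int|h(t,x)|^q\,dt\Big)^{2/q}dx\Big)^{1/2}.
\]

\section{Tightness}

We first record how the additive noise can be shifted. Let $I^\alpha h(t,x)=\Gamma(\alpha)^{-1}\int_0^t(t-r)^{\alpha-1}h(r,x)\,dr$ for $t\in[0,1]$, extended by zero to other times.

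\begin{lemma}[Shifts of the noise]\label{shift}
Let $H\in(1/4,1/2)$, and let $h$ be bounded, $\R^d$-valued and zero before time $r\ge0$. Then $\phi=I^\alpha h$ vanishes before time $r$ and $\|\phi\|_{L^2}\lesssim\|h\|_{2,q}$. Replacing $\eta$ by $\eta+\phi$ replaces $Z$ by $Z+p*h$. Moreover, for $0<\epsilon\le t$ and given $\F_{t-\epsilon}$, the vector $Z(t,x)$ is Gaussian with deterministic covariance $v\,\mathrm{Id}$, where $v\gtrsim\epsilon^{1/2-2\alpha}$.
\end{lemma}

\begin{proof}
The norm bound is the Hardy--Littlewood--Sobolev inequality in time, for each fixed $x$. The shift changes $W^H_t$ by $I^{1-\alpha}\phi(t)=\int_0^th(r)\,dr$, and hence changes $Z$ by $p*h$.

For the last claim take $h=e_11_{[t-\epsilon,t]\times\{|\cdot-x|\le\sqrt\epsilon\}}$. The covariance of the first component of $Z(t,x)$ with $\eta(\phi)$ is $|p*h(t,x)|\gtrsim\epsilon$, while $\|\phi\|_{L^2}^2\lesssim\epsilon^{3/2+2\alpha}$. Since $\eta(\phi)$ is independent of $\F_{t-\epsilon}$, the Cauchy--Schwarz inequality gives the bound on $v$.
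\end{proof}

\begin{lemma}[A priori bounds]\label{apriori}
Let $Y=X+Z$ be a weak solution with $\sigma$ bounded, and put $N(z)=X(z)-P_ty_0(x)$. For every $m\ge2$ we have $\|N(z)-N(z')\|_{L^m(\Omega)}\lesssim|z-z'|^{1/2}$. If $H<1/2$, then for every Borel set $O\subset\R^d$ and $0<\epsilon\le t$,
\begin{equation}\label{density}
\PP(Y(t,x)\in O)\lesssim\epsilon^{-d(1/4-\alpha)}|O|+\epsilon^\alpha .
\end{equation}
The constants depend on $\sigma$ only through $\|\sigma\|_\infty$.
\end{lemma}

\begin{proof}
The first bound follows from the Burkholder--Davis--Gundy inequality and \eqref{heat}. For the second we freeze the coefficient, in the spirit of \cite{FP10}. Put $\epsilon_j=2^{-j}\epsilon$ and $U_j=X^{t-\epsilon_j}(z)+Z(z)$. By Lemma \ref{shift}, $\PP(U_0\in O)\lesssim\epsilon^{-d(1/4-\alpha)}|O|$.

Given $\F_{t-\epsilon_{j+1}}$, the vectors $U_j$ and $U_{j+1}$ are Gaussian with the same covariance, which is at least $c\,\epsilon_j^{1/2-2\alpha}\mathrm{Id}$. The difference of their conditional means has $L^2(\Omega)$ norm $\lesssim\epsilon_j^{1/4}$. Their laws are therefore at total variation distance $\lesssim\epsilon_j^\alpha$. Since $U_j\to Y(z)$ in $L^2(\Omega)$, summing over $j$ proves \eqref{density}.
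\end{proof}

We view $\eta$ as a Brownian sheet. The theorems of Kolmogorov, Prokhorov and Skorokhod then give the following.

\begin{cor}[Extraction of a convergent subsequence]\label{extract}
Let $H\in(1/4,1)$, and let $Y^j=X^j+Z^j$ be weak solutions for uniformly bounded coefficients $\sigma_j$. Along a subsequence, $(X^j,Z^j,\eta^j)$ can be realized on one probability space so as to converge almost surely and locally uniformly to a triple $(X,Z,\eta)$, in which $Z$ is the field built from $\eta$.
\end{cor}

\section{Identification of the limit}

We keep the notation of Corollary \ref{extract}, and set $Y=X+Z$ and $a_j=\sigma_j\sigma_j^*$.

\begin{lemma}\label{identify}
Let $\sigma$ be bounded and Borel, and suppose that
\begin{equation}\label{conv}
a_j(z,Y^j(z))\to a(z,Y(z))\quad\text{in probability, for almost every }z.
\end{equation}
Then, on an extension of the probability space, $Y$ is a weak solution of \eqref{main}.
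\end{lemma}

\begin{proof}
For smooth $\varphi:\T\to\R^d$ put $M_t(\varphi)=\langle X_t-y_0,\varphi\rangle-\int_0^t\langle X_r,\Delta\varphi\rangle\,dr$. The moment bounds and \eqref{conv} allow us to pass to the limit in the martingale identities for $(X^j,\eta^j)$. Hence, in the filtration generated by $(X,\eta)$, the noise $\eta$ has increments independent of the past, and $M(\varphi)$ is a continuous martingale orthogonal to $\eta$ with bracket $\int_0^t\int_\T\varphi^*a(z,Y(z))\varphi\,dz$.

Extend $M$ to a martingale measure and let $B'$ be an independent white noise. With $\sigma^+$ the pseudo-inverse of $\sigma(z,Y(z))$, set $dB=\sigma^+dM+(\mathrm{Id}-\sigma^+\sigma)\,dB'$. By L\'evy's characterization, $(B,\eta)$ is as in Definition \ref{def}, and $dM=\sigma\,dB$. Thus $X$ satisfies the weak form of \eqref{mild}, which is equivalent to the mild form \cite{Wal86}.
\end{proof}

\begin{lemma}\label{convlemma}
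If $H<1/2$ and $a_j\to a$ almost everywhere, then \eqref{conv} holds.
\end{lemma}

\begin{proof}
Fix $z$ with $t>0$ and $a_j(z,\cdot)\to a(z,\cdot)$ almost everywhere. By the theorems of Egorov and Lusin, there is an open set $O$ of arbitrarily small measure such that on its complement the convergence is locally uniform and $a(z,\cdot)$ is continuous. By \eqref{density}, $\sup_j\PP(Y^j(z)\in O)$ tends to zero with $|O|$. Since $O$ is open, so does $\PP(Y(z)\in O)$. As $Y^j(z)\to Y(z)$ almost surely, the claim follows.
\end{proof}

If $\sigma_j$ is a mollification of $\sigma$ in $y$, then $\sigma_j\to\sigma$ almost everywhere, and \eqref{mild} for $\sigma_j$ is solved by Picard iteration. The two lemmas thus prove existence in Theorem \ref{thmA}. They also reduce its last assertion to uniqueness.

\section{Uniqueness in law}

Let $H\in(1/4,1/2)$. Fix a weak solution and times $0\le s<t_0=s+\tau\le1$, and put $\cS=[s,t_0]\times\T$. We use the test functionals
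\[
F(v,\eta)=G\exp\big(\mathrm i\langle\varphi,v\rangle+\mathrm i\eta(\chi)\big).
\]
Here $\varphi,\chi$ are bounded $\R^d$-valued functions supported in $\cS$, the bracket is the space-time integral, and $G$ is $\F_s$-measurable with $|G|\le1$. Let
\[
\cD_k=\{\bz=(z_1,\dots,z_k)\in\cS^k:\ t_0>t_1>\dots>t_k>s\}.
\]

\subsection*{Gaussian weights}
Choose a smooth function $\zeta$ which equals $1$ near the origin and is supported in $\{|t|<1,\ |x|<1/4\}$. For $0<\rho\le1$ define
\[
p_\rho(t,x)=\big(1-\zeta(t/\rho^2,x/\rho)\big)p(t,x),\qquad h_\rho=(\partial_t-\Delta)p_\rho .
\]
Then $p*h_\rho=p_\rho$, and $p_\rho(z)=p(z)$ whenever $|z|\ge\rho$ or $t\le0$. By \eqref{heat},
\begin{equation}\label{hrho}
|h_\rho|\lesssim\rho^{-3}\,1_{[0,\rho^2]\times\{|x|\le\rho/4\}}.
\end{equation}

For $\bz\in\cD_k$ and $z=(t,x)\in\cS$ put
\[
\rho(z)=\min\Big(\sqrt\tau,\ \min_{j:\,t_j>t}|z_j-z|\Big),\qquad\rho_i=\rho(z_i).
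\]
For $\theta=(\theta_1,\dots,\theta_k)\in(\mathbb C^d)^k$ put
\[
\psi_\theta=\sum_i\theta_i\,p(\cdot-z_i),\qquad h_\theta=\sum_i\theta_i\,h_{\rho_i}(\cdot-z_i),\qquad\phi_\theta=I^\alpha h_\theta .
\]
The choice of $\rho_i$ ensures that $(p*h_\theta)(z_j)=\psi_\theta(z_j)$ for every $j$. Define the entire function
\[
\cM(\theta)=\exp\Big(\eta(\phi_\theta)-\frac12\int\phi_\theta\cdot\phi_\theta+\mathrm i\langle\varphi,\psi_\theta\rangle-\mathrm i\langle\chi,\phi_\theta\rangle\Big),
\]
where all products are bilinear.

Let $r\in[s,t_k]$. The field $X^r$ is $\F_r$-measurable, and $\phi_\theta$ vanishes before time $r$. Lemma \ref{shift} and the Cameron--Martin formula, applied conditionally on $\F_r$, therefore give
\begin{multline}\label{CM}
\E\Big[F(X^r+\psi_\theta,\eta)\prod_{i=1}^kf_i\big((X^r+\psi_\theta+Z)(z_i)\big)\Big]\\
=\E\Big[\cM(\theta)\,F(X^r,\eta)\prod_{i=1}^kf_i\big((X^r+Z)(z_i)\big)\Big]
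\end{multline}
for real $\theta$ and bounded Borel functions $f_i$. For $\mu,\nu\in\{1,\dots,d\}^k$ we define the weights
\[
\cW_\bz^{\mu\nu}=2^{-k}\Big(\prod_{i=1}^k\partial_{\theta_i^{\mu_i}}\partial_{\theta_i^{\nu_i}}\Big)\cM(0),\qquad|\cW_\bz|=\sum_{\mu,\nu}|\cW_\bz^{\mu\nu}| .
\]
The next lemma is the central estimate. We prove it at the end of the section.

\begin{lemma}[Exponential bound]\label{weights}
There are constants $C_0=C_0(H,d)$ and $C_1=C_1(H,d,\varphi,\chi)$ such that, for all $k\ge1$,
\[
\int_{\cD_k}\E|\cW_\bz|\,d\bz\le\exp\big(\tau^{-1/2}+C_1\sqrt k\big)\,(C_0\tau^{2\alpha})^k .
\]
\end{lemma}

\subsection*{The expansion}
For bounded Borel matrix-valued functions $f=(f_1,\dots,f_k)$ on $\R^d$ and $r\in[s,t_k]$, set
\[
J(r,\bz,f)=\sum_{\mu,\nu}\E\Big[\cW_\bz^{\mu\nu}\,F(X^r,\eta)\prod_{i=1}^kf_i^{\mu_i\nu_i}\big((X^r+Z)(z_i)\big)\Big].
\]
For $k=0$ this means $J(r)=\E F(X^r,\eta)$.

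\begin{lemma}\label{step}
For $k\ge0$, almost every $\bz\in\cD_k$ and all such $f$,
\begin{equation}\label{onestep}
J(t_k,\bz,f)=J(s,\bz,f)+\int_{(s,t_k)\times\T}J\big(t,(\bz,z),(f,a(z,\cdot))\big)\,dz,\qquad z=(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that the $f_i$ are smooth with bounded derivatives. Let $D_z^\mu$ denote differentiation of a functional of the field $v$ in the direction $e_\mu p(\cdot-z)$. Put
\[
\Xi(v)=2^{-k}\sum_{\mu,\nu}\Big(\prod_{i}D_{z_i}^{\mu_i}D_{z_i}^{\nu_i}\Big)\Big[F(v,\eta)\prod_{i}f_i^{\mu_i\nu_i}\big((v+Z)(z_i)\big)\Big].
\]
Differentiating \eqref{CM} at $\theta=0$ shows that $J(r,\bz,f)=\E\,\Xi(X^r)$.

Given $G$ and $\eta$, the functional $\Xi$ is a smooth function of $v(z_1),\dots,v(z_k)$ and $\langle\varphi,v\rangle$, with bounded derivatives. By Definition \ref{def}, $B$ remains a white noise in the filtration $\F_r\vee\sigma(\eta)$. In this filtration $X^r(z_i)$ and $\langle\varphi,X^r\rangle$ are continuous square integrable martingales in $r$. It\^o's formula gives
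\[
\E\,\Xi(X^{t_k})-\E\,\Xi(X^s)=\frac12\sum_{\mu,\nu=1}^d\int_{(s,t_k)\times\T}\E\big[a^{\mu\nu}(z,Y(z))\,D_z^\mu D_z^\nu\Xi(X^t)\big]\,dz .
\]
Now apply \eqref{CM} to the configuration $(\bz,z)\in\cD_{k+1}$, with $r=t$ and with an entry of $a(z,\cdot)$ as the last function. The point $z$ is the earliest one, so $\psi_\theta(z)=0$ and the last factor equals $a^{\mu\nu}(z,Y(z))$ for every $\theta$. We may therefore differentiate in $\theta$ without any regularity of $a$. This identifies the integrand with that of \eqref{onestep}.

By Lemma \ref{weights} and Fubini's theorem, $\int\E|\cW_{(\bz,z)}|\,dz<\infty$ for almost every $\bz$. For such $\bz$, both sides of \eqref{onestep} are multilinear in $f$ and continuous under bounded pointwise convergence. The monotone class theorem, applied to one $f_i$ at a time, extends the identity to bounded Borel functions.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thmA}]
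Write $a_\bz=(a(z_1,\cdot),\dots,a(z_k,\cdot))$. Iterating Lemma \ref{step} gives, for every $K$,
\[
\E F(X,\eta)=\sum_{k<K}\int_{\cD_k}J(s,\bz,a_\bz)\,d\bz+\int_{\cD_K}J(t_K,\bz,a_\bz)\,d\bz .
\]
Choose $\tau$ with $C_0\tau^{2\alpha}\|a\|_\infty\le1/2$. This choice does not depend on $s$, on $F$ or on the solution. By Lemma \ref{weights} the last term tends to zero, so
\begin{equation}\label{series}
\E F(X,\eta)=\sum_{k\ge0}\int_{\cD_k}J(s,\bz,a_\bz)\,d\bz .
\end{equation}
On $\cS$ we have $X^s(t,x)=P_{t-s}X_s(x)$, and $\eta$ after time $s$ is independent of $\F_s$. If $G$ is a function of $(X,\eta)$ up to time $s$, the right-hand side of \eqref{series} thus depends only on the law of $(X,\eta)$ up to time $s$. As $G$, $\varphi$ and $\chi$ vary, the left-hand side determines the law of $(X,\eta)$ up to time $s+\tau$. Starting from $s=0$, finitely many steps prove that the law of $(X,\eta)$ is unique.
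\end{proof}

\subsection*{Proof of the exponential bound}
We will apply Cauchy's estimate to $\cM$ on a polydisc adapted to the configuration. For $\bz\in\cD_k$ and $z=(t,x)\in\cS$ define
\begin{gather*}
m(z)=\min\Big(\tau,\ \rho(z)^2\big(1+\#\{j:t_j>t,\ |x_j-x|\le\rho(z)\}\big)\Big),\\
\lambda(z)=\rho(z)^{-3}\big(m(z)/\tau\big)^\alpha,\qquad r_i=\tau^{-\alpha}\lambda(z_i)^{-1/2}.
\end{gather*}
Note that $\lambda(t,x)$ depends only on the points later than $t$. Let $Q_i=[t_i,t_i+\rho_i^2]\times\{|x-x_i|\le\rho_i/4\}$ and $g=\sum_ir_i\rho_i^{-3}1_{Q_i}$.

\begin{lemma}\label{geometry}
For every $\bz\in\cD_k$, with $C$ depending only on $H$,
\[
\int_\cS\lambda(z)\,dz\le\tau^{-1/2}+Ck,\qquad\|g\|_{2,q}\le C\sqrt k .
\]
\end{lemma}

\begin{proof}
Let $\ell$ range over $\{2^{-j}\sqrt\tau:j\ge0\}$, and set
\begin{equation}\label{R}
\begin{gathered}
N(x,\ell)=\#\{i:|x_i-x|\le\ell\},\qquad\Theta(x,\ell)=\min\big(\tau,\ell^2N(x,\ell)\big),\\
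R(x)=\sum_\ell\ell^{-3/2}\Theta(x,\ell)^{(1+\alpha)/2}.
\end{gathered}
\end{equation}
Lemma \ref{covering} in the Appendix shows that $\|R\|_{L^2(\T)}^2\lesssim k\tau^\alpha$. We reduce both claims to this bound.

The set where $\rho=\sqrt\tau$ contributes at most $\tau^{-1/2}$ to $\int\lambda$. Fix $x$ and $\ell$, and consider the times $t$ with $\rho(t,x)<\sqrt\tau$ and $\rho(t,x)\in(\ell/2,\ell]$. For each of them there is $j$ with $|x_j-x|\le\ell$ and $0<t_j-t\le\ell^2$. These times therefore have measure at most $\Theta(x,\ell)$, and they satisfy $m(t,x)\le2\Theta(x,\ell)$. Hence
\[
\int\lambda(t,x)\,dt\le\tau^{-1/2}+C\tau^{-\alpha}\sum_\ell\ell^{-3}\Theta(x,\ell)^{1+\alpha}\le\tau^{-1/2}+C\tau^{-\alpha}R(x)^2 .
\]
Integration in $x$ proves the first claim.

For the second, let $g_\ell$ be the part of $g$ with $\rho_i\in(\ell/2,\ell]$. Fix $x$, and let $i_1<\dots<i_M$ be the indices which contribute to $g_\ell(\cdot,x)$. The corresponding points have mutual spatial distance at most $\ell/2$ and mutual parabolic distance greater than $\ell/2$. Their times are thus $\ell^2/4$-separated. It follows that the intervals $[t_i,t_i+\rho_i^2]$ overlap at most five times, that $M\ell^2\le5\Theta(x,\ell)$, and that
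\[
m(z_{i_n})\ge\min(\tau,n\ell^2/4)\ge n\ell^2/5,\qquad n=1,\dots,M .
\]
Since $r_i\rho_i^{-3}=\tau^{-\alpha/2}\rho_i^{-3/2}m(z_i)^{-\alpha/2}$, we obtain
\[
\|g_\ell(\cdot,x)\|_{L^q}\lesssim\tau^{-\alpha/2}\ell^{-3/2}\Big(\sum_{n\le M}\ell^2(n\ell^2)^{-\alpha q/2}\Big)^{1/q}\lesssim\tau^{-\alpha/2}\ell^{-3/2}\Theta(x,\ell)^{1/q-\alpha/2}.
\]
Now $1/q-\alpha/2=(1+\alpha)/2$. Summing over $\ell$ gives $\|g(\cdot,x)\|_{L^q}\lesssim\tau^{-\alpha/2}R(x)$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
Let $|\theta_i^\mu|\le r_i$ for all $i,\mu$. By \eqref{hrho} we have $|h_\theta|\lesssim g$, so Lemmas \ref{shift} and \ref{geometry} give $\|\phi_\theta\|_{L^2}\lesssim\sqrt k$. Also
\[
|\langle\varphi,\psi_\theta\rangle|\lesssim\|\varphi\|_\infty\sum_ir_i=2\|\varphi\|_\infty\|g\|_{L^1}\lesssim\|\varphi\|_\infty\sqrt k .
\]
For complex $\phi$, the variable $\exp(\eta(\phi)-\frac12\int\phi\cdot\phi)$ has $L^1(\Omega)$ norm $\exp(\frac12\|\operatorname{Im}\phi\|_{L^2}^2)$. Hence $\E|\cM(\theta)|\le\exp(Ck+C_1\sqrt k)$ on the polydisc. Cauchy's formula now yields
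\begin{equation}\label{cauchy}
\E|\cW_\bz|\le d^{2k}e^{Ck+C_1\sqrt k}\prod_ir_i^{-2}=d^{2k}e^{Ck+C_1\sqrt k}\,\tau^{2\alpha k}\prod_i\lambda(z_i).
\end{equation}

It remains to integrate the last product. We regard $\lambda$ as the intensity of a point process running backwards in time. On $[t_i,t_{i-1})\times\T$ the function $\lambda$ depends only on $z_1,\dots,z_{i-1}$. With these points fixed, write $\Lambda(t)=\int_\T\lambda(t,x)\,dx$ for the intensity they define. Then
\[
\int_s^{t_{i-1}}\Lambda(t_i)\exp\Big(-\int_{t_i}^{t_{i-1}}\Lambda(t)\,dt\Big)\,dt_i\le1 .
\]
Integrating out $z_k,z_{k-1},\dots,z_1$ in this order, we find
\[
\int_{\cD_k}\prod_i\lambda(z_i)\,\exp\Big(-\int_{[t_k,t_0]\times\T}\lambda(z)\,dz\Big)\,d\bz\le1 .
\]
By Lemma \ref{geometry}, it follows that $\int_{\cD_k}\prod_i\lambda(z_i)\,d\bz\le\exp(\tau^{-1/2}+Ck)$. Together with \eqref{cauchy}, this proves the lemma and completes the proof of Theorem \ref{thmA}.
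\end{proof}

\section{Sharpness of the threshold}

Let $H\in[1/2,1)$ and $y_0=0$. It suffices to take $d=n=2$, since further components can be given the coefficient zero. We use that the restrictions of $W^H$ to disjoint arcs are independent, and that $\E|\int f\,dW^H|^2\lesssim\|f\|_{L^2([0,1]\times\T)}^2$ for $H\ge1/2$. In the example, the two components switch each other's noise on or off on a sequence of time intervals accumulating at zero. Both the state ``on'' and the state ``off'' will persist.

We choose large constants $S,A\ge1$ and $L\ge16$, in this order. Implicit constants below do not depend on them. For $k\ge1$ let
\[
t_k=L^{-k},\qquad I_k=[t_k,2t_k]\times\T,\qquad\delta_k=At_k^{1/4},\qquad M=SA\sqrt L,
\]
and let $e(k)\in\{1,2\}$ have the parity of $k$. Put $\omega(u)=\min(1,(|u|-1)_+)$. For $z\in I_k$, the only nonzero entry of $\sigma(z,y)$ is the diagonal entry number $e(k)$, which equals $M\omega(y^{e(k+1)}/\delta_k)$. Outside $\bigcup_kI_k$ we set $\sigma=0$.

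For $K\ge2$ and $\iota\in\{0,1\}$, modify $\sigma$ by setting it to zero before time $t_K$ and replacing $\omega$ by the constant $\iota$ on $I_K$. The modified equation is solved recursively. Put $\xi_K=\iota$ and, for $k<K$, put $\xi_k=\omega(Y^{e(k+1)}/\delta_k)$ on $I_k$. For $z\in I_k$,
\begin{equation}\label{rec}
\begin{gathered}
Y^{e(k+1)}(z)=Z^{e(k+1)}(z)+N_{k+1}(z)+N_{k+3}(z)+\cdots,\\
N_j(z)=M\int_{I_j}p(z-z')\xi_j(z')\,B^{e(j)}(dz'),
\end{gathered}
\end{equation}
where $N_j=0$ for $j>K$. The heat kernel satisfies
\begin{equation}\label{size}
M^2\int_{I_j}p(z-z')^2dz'\asymp S^2\delta_k^2L^{k+1-j},\qquad j>k.
\end{equation}
Let $\bar\xi(z)$ be the average of $\xi_{k+1}^2$ with respect to the probability measure on $I_{k+1}$ proportional to $p(z-z')^2dz'$.

\begin{lemma}[Spatial decorrelation]\label{decor}
For fixed $S$, we have $\operatorname{Var}\bar\xi(z)\le\epsilon(L)$ with $\epsilon(L)\to0$ as $L\to\infty$, uniformly in $A,k,K,\iota$ and $z$.
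\end{lemma}

\begin{proof}
Fix $k$, $x_0\in\T$ and $R\ge1$. Let $\tilde\xi_j$ be the fields obtained after resampling $B$ and $\eta$ outside the arc $\{|x-x_0|\le2R\sqrt{t_k}\}$. For $k\le j\le K$ put
\[
b_j=\sum_{k\le i<j}2^{i-k}R\sqrt{t_i}\le2R\sqrt{t_k}.
\]
Let $D_j$ be the supremum of $\E|\xi_i(z)-\tilde\xi_i(z)|^2$ over $j\le i\le K$ and $z\in I_i$ with $|x-x_0|\le b_j$.

In \eqref{rec}, split each heat kernel at spatial distance $2^{j-k}R\sqrt{t_j}$ from $x$. The inner part lies within distance $b_{j+1}$ of $x_0$, where the noises coincide. The outer part is controlled by the Gaussian tail of $p$. With \eqref{size} this gives
\[
D_j\le CS^2\big(D_{j+1}+e^{-c4^{j-k}R^2}\big),\qquad D_K=0 .
\]
Hence $D_k\le\kappa(R):=\sum_{n\ge0}(CS^2)^{n+1}e^{-c4^nR^2}$, and $\kappa(R)\to0$ as $R\to\infty$.

Thus $\xi_k(t,x_0)^2$ is within $C\kappa(R)^{1/2}$ in $L^2(\Omega)$ of a function of the noises on the arc. Values of $\xi_k^2$ at spatial distance greater than $4R\sqrt{t_k}$ therefore have covariance $\lesssim\kappa(R)^{1/2}$. We apply this at level $k+1$. The measure defining $\bar\xi(z)$ has spatial density $\lesssim t_k^{-1/2}$, so $\operatorname{Var}\bar\xi(z)\lesssim\kappa(R)^{1/2}+RL^{-1/2}$. Take $R=L^{1/4}$.
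\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $z\in I_k$ write \eqref{rec} as $Y^{e(k+1)}(z)=N_{k+1}(z)+U$. Then $\E U^2\lesssim\delta_k^2(A^{-2}+S^2L^{-2})$. Both $U$ and the field $\xi_{k+1}$ are measurable with respect to $\F_{t_{k+1}}\vee\sigma(\eta)$. Given this $\sigma$-field, $N_{k+1}(z)$ is centred Gaussian with variance $\asymp S^2\delta_k^2\bar\xi(z)$.

Suppose that $\E\xi_{k+1}^2\ge1/2$ throughout $I_{k+1}$. Then $\PP(\bar\xi(z)<1/4)\le16\epsilon(L)$, and so
\[
1-\E\xi_k(z)^2\le\PP\big(|N_{k+1}(z)+U|<2\delta_k\big)\le16\epsilon(L)+C/S .
\]
Suppose instead that $\E\xi_{k+1}^2\le b$ throughout $I_{k+1}$. The fourth moment of $N_{k+1}(z)$ and the second moment of $U$ give
\begin{align*}
\E\xi_k(z)^2&\le\PP\big(|N_{k+1}(z)|>\delta_k/2\big)+\PP\big(|U|>\delta_k/2\big)\\
&\le CS^4\big(b^2+\epsilon(L)\big)+C(A^{-2}+S^2L^{-2}).
\end{align*}
We may assume $C\ge1$. Take $S=4C$ and $b=(4CS^4)^{-1}\le1/4$, and then take $A$ and $L$ large. The first bound is then at most $1/2$, and the second at most $b$. By downward induction from $K$, we get $\E\xi_1^2\ge1/2$ if $\iota=1$, and $\E\xi_1^2\le1/4$ if $\iota=0$.

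Now let $K\to\infty$ using Corollary \ref{extract}. Condition \eqref{conv} holds because $\sigma$ is continuous in $y$ and the modified coefficient equals $\sigma$ after time $2t_K$. Lemma \ref{identify} yields two weak solutions of \eqref{main}. The quantity $\E[\omega(Y^2(t_1,0)/\delta_1)^2]$ is at least $1/2$ for one of them and at most $1/4$ for the other.
\end{proof}

\section{Perturbation by a single path}

We now prove Theorem \ref{thmC}. Fix $\beta\in(H,1/46)$ and $\gamma$ with $\max(11\beta,1/20)<\gamma<1/4-\beta/2$. As recalled in the Appendix, almost every path $w$ has a local time $L$ satisfying
\begin{equation}\label{LT}
\|\partial_y^jL_{s,t}\|_\infty\lesssim|t-s|^{1-(j+1)\beta},\qquad j=0,1,2 .
\end{equation}
This is the only property of $w$ that we use. Put $|f|_*=\sup_y\int_y^{y+1}|f|$. Since $L$ has compact support, the averaged field $(f*L_{s,t})(y)=\int_s^tf(y-w_r)\,dr$ satisfies \eqref{LT} with an extra factor $|f|_*$.

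Let $\xi$ be a $\gamma'$-H\"older path with $\gamma'>2\beta$. For continuous $f$, the sewing lemma gives
\begin{equation}\label{young}
\Big|\int_s^tf(\xi_r-w_r)\,dr-(f*L_{s,t})(\xi_s)\Big|\lesssim|f|_*[\xi]_{\gamma'}|t-s|^{1-2\beta+\gamma'},
\end{equation}
and in particular
\begin{equation}\label{occ}
\Big|\int_s^tf(\xi_r-w_r)\,dr\Big|\lesssim|f|_*(1+[\xi]_{\gamma'})|t-s|^{1-\beta}.
\end{equation}
The occupation measure of $\xi-w$ therefore has a bounded density, and both bounds extend to all Borel $f$ with $|f|_*<\infty$.

For a solution $X$ we write $M(dz)=\sigma(X(z)-w_t)B(dz)$, $\mu(dz)=\sigma^2(X(z)-w_t)\,dz$ and $[X]=\sup_{z\ne z'}|X(z)-X(z')|/|z-z'|^{2\gamma}$.

\begin{lemma}[A priori bounds and existence]\label{aprioriC}
Every solution in the class of Theorem \ref{thmC} satisfies $\E[X]^m\le C_m$ for all $m$, where $C_m$ depends on $\sigma$ only through a bound on $|\sigma^2|_*$. Such a solution exists.
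\end{lemma}

\begin{proof}
Stop $M$ when the $\frac1{20}$-H\"older seminorm of $X$ in time, taken uniformly in space, exceeds $R$. Let $\Xi\le R$ be this seminorm up to the stopping time, and let $X'$ be the stochastic convolution of the stopped noise, started from $x_0$. Then $X'=X$ up to the stopping time, so $\Xi\le[X']$.

By \eqref{occ}, the stopped measure $\mu$ gives mass $\lesssim(1+\Xi)r^{3-2\beta}$ to parabolic balls of radius $r$. Summing over dyadic annuli and using \eqref{heat}, we get
\[
\int\big(p(z-\cdot)-p(z'-\cdot)\big)^2d\mu\lesssim(1+\Xi)|z-z'|^{1-2\beta}.
\]
For large $m$, the Burkholder--Davis--Gundy inequality and Kolmogorov's theorem show that $c=\|[X']\|_{L^m(\Omega)}$ is finite and that $c\lesssim(1+c)^{1/2}$. So $c$ is bounded independently of $R$, and we let $R\to\infty$.

For existence, take bounded Lipschitz $\sigma_j\to\sigma$ in $L^2_{\rm loc}$ with $\sup_j|\sigma_j^2|_*<\infty$. By the first part the solutions $X^j$ are tight. We may assume that they converge uniformly and almost surely to some $X$, which obeys the same moment bounds. Approximate $\sigma^2$ in $L^1_{\rm loc}$ by a continuous function, and control the error for both $X^j$ and $X$ by \eqref{occ}. This shows that the brackets $\int_0^t\int_\T\varphi^2\sigma_j^2(X^j-w)\,dz$ converge in probability to $\int_0^t\int_\T\varphi^2\,d\mu$. They are bounded in every $L^m(\Omega)$, and we conclude as in Lemma \ref{identify}.
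\end{proof}

For uniqueness we couple an arbitrary solution $X$ to an equation with a Lipschitz coefficient. Let $1/h$ be a large integer. Partition $(0,1]\times\T$ into equal boxes $Q=(r,r+h]\times J$, where $r$ is a multiple of $h$ and $|J|\asymp\sqrt h$. We call such $r$ a grid time. Choose a point $z_Q\in\{r\}\times J$, and set
\[
\sigma_Q=\big(h^{-1}\sigma^2*L_{r,r+h}\big)^{1/2},\qquad\sigma_h(z,y)=\sigma_Q(y)\quad\text{for }z\in Q .
\]
The square root of a nonnegative function with bounded second derivative is Lipschitz. More precisely, \eqref{LT} gives
\begin{equation}\label{lip}
\|\sigma_Q\|_\infty^2\lesssim h^{-\beta},\qquad\operatorname{Lip}(\sigma_Q)^2\lesssim h^{-3\beta}.
\end{equation}

\begin{lemma}[Construction of a white noise]\label{embed}
On an extension of the probability space there is a white noise $\tilde B$ with the following properties. Its part after a grid time $r$ is independent of $(X,\tilde B)$ up to time $r$. The errors $e_Q=M(Q)-\sigma_Q(X(z_Q))\tilde B(Q)$ are pairwise orthogonal, and $\E e_Q^2\lesssim|Q|h^{\gamma-2\beta}$.
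\end{lemma}

\begin{proof}
Put $v_Q=|Q|\sigma_Q^2(X(z_Q))$. By \eqref{LT}, \eqref{young} and Lemma \ref{aprioriC},
\[
\E|\mu(Q)-v_Q|\lesssim|Q|h^{\gamma-2\beta}.
\]
Let $T_Q$ be the time at which the bracket of $M^Q_t=M((r,t]\times J)$ reaches $v_Q$, or $r+h$ if it does not reach it by then. With independent standard normal variables $\zeta_Q$, independent of everything else, put
\[
\hat M_Q=M^Q_{T_Q}+\big(v_Q-\langle M^Q\rangle_{T_Q}\big)^{1/2}\zeta_Q .
\]
The martingales $M^Q$ in one time slab are orthogonal. The bounded exponential martingale of any linear combination of the stopped martingales shows that, given the past up to time $r$, the $\hat M_Q$ in that slab are independent centred Gaussians with variances $v_Q$.

Set $G_Q=\hat M_Q/\sqrt{v_Q}$, or $G_Q=\zeta_Q$ if $v_Q=0$. With a further independent white noise $B'$, define
\[
\tilde B=B'+\sum_Q\big(|Q|^{1/2}G_Q-B'(Q)\big)|Q|^{-1}1_Q .
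\]
This is a white noise with the stated independence, and $e_Q=M(Q)-\hat M_Q$. Each $e_Q$ is the sum of a stochastic integral over a subset of $Q$ and a multiple of $\zeta_Q$. So the errors are orthogonal, and $\E e_Q^2=\E|\mu(Q)-v_Q|$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thmC}]
For a grid time $s$, let $V^s$ solve
\[
dV=\Delta V\,dt+\sigma_h(\cdot,V)\,d\tilde B,\qquad V_s=X_s .
\]
The law of $V^0$ does not depend on the solution $X$. It therefore suffices to prove that $\E\|X_t-V^0_t\|_{L^1(\T)}\to0$ as $h\to0$, uniformly over grid times $t$.

Let $\tau=h\lceil c\,h^{6\beta-1}\rceil$, with a small constant $c$ to be chosen. Fix $s$ and write $V=V^s$. Let $D<\infty$ be the supremum of $\E|X(z)-V(z)|^2$ over $z=(t,x)$ with $t$ a grid time in $[s,s+\tau]$. For such $z$, let $\pi$ be the restriction of $p(z-\cdot)$ to times after $s$, and let $\bar\pi$ be the function equal on each box $Q$ to the average $\bar\pi_Q$ of $\pi$. Then
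\begin{align*}
X(z)-V(z)={}&\int(\pi-\bar\pi)\,dM+\sum_Q\bar\pi_Qe_Q\\
&+\sum_Q\bar\pi_Q\big(\sigma_Q(X(z_Q))-\sigma_Q(V(z_Q))\big)\tilde B(Q)\\
&+\sum_Q\int_Q\big(\bar\pi_Q\sigma_Q(V(z_Q))-\pi\sigma_Q(V)\big)\,d\tilde B .
\end{align*}
We bound the second moments of these four terms, using $\int\bar\pi^2\le\int\pi^2\lesssim\sqrt\tau$.

We have $\bar\pi\lesssim h^{-1/2}$ everywhere, and $|\pi-\bar\pi|\lesssim\sqrt h\,r^{-2}$ at parabolic distance $r\ge C\sqrt h$ from $z$. Balls of radius $r$ have $\E\mu$-measure $\lesssim r^{3-2\beta}$. The first term thus contributes $\lesssim h^{1/2-\beta}\le h^{2\gamma}$. In the same way $\int(\pi-\bar\pi)^2\lesssim h^{1/2}$.

The second term contributes $\lesssim\sqrt\tau\,h^{\gamma-2\beta}$ by Lemma \ref{embed}. The third contributes $\lesssim\sqrt\tau\,h^{-3\beta}D$ by \eqref{lip}. For the fourth, Lemma \ref{aprioriC} and the bound on $\|\sigma_Q\|_\infty$ give
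\[
\E|V(z')-V(z_Q)|^2\lesssim h^{2\gamma}+h^{1/2-\beta},\qquad z'\in Q .
\]
Its contribution is therefore $\lesssim h^{1/2-\beta}+\sqrt\tau\,h^{-3\beta}h^{2\gamma}\lesssim h^{2\gamma}$.

Since $\sqrt\tau\,h^{-3\beta}\le2\sqrt c$ for small $h$, we can fix $c$ so small that the third term is absorbed. We obtain, uniformly in $s$,
\[
D\lesssim h^{\gamma+\beta}+h^{2\gamma}\lesssim h^{\gamma+\beta}.
\]
By the $L^1$ contraction \eqref{contraction}, for $t\ge j\tau$,
\[
\E\|V_t^{j\tau}-V_t^{(j-1)\tau}\|_{L^1}\le\E\|X_{j\tau}-V_{j\tau}^{(j-1)\tau}\|_{L^1}\lesssim h^{(\gamma+\beta)/2}.
\]
Summing over at most $1/\tau$ values of $j$, and adding the error on the last interval, gives
\[
\E\|X_t-V^0_t\|_{L^1}\lesssim h^{-6\beta}h^{(\gamma+\beta)/2}=h^{(\gamma-11\beta)/2}
\]
at every grid time. This tends to zero because $\gamma>11\beta$.
\end{proof}

\section{Appendix}

\subsection*{A covering estimate}

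\begin{lemma}\label{covering}
For any $x_1,\dots,x_k\in\T$, the function $R$ defined in \eqref{R} satisfies $\|R\|_{L^2(\T)}^2\le C_\alpha k\tau^\alpha$.
\end{lemma}

\begin{proof}
For $v>0$, let $\ell_v(x)$ be the least admissible $\ell$ with $\ell^2N(x,\ell)>v$, or $\infty$ if there is none. Among the closed arcs with centre $x$ and finite radius $\ell_v(x)$, successively select one of smallest radius which is disjoint from those already selected. Each selected arc contains some $x_i$, so the procedure ends. Denote the centres by $c_j$ and the radii by $\ell_j$.

If $\ell_v(x)<\infty$, the arc around $x$ meets a selected arc with $\ell_j\le\ell_v(x)$. Then $\ell_v(x)\ge\max(\ell_j,|x-c_j|/2)$. Consequently
\[
\int_\T\ell_v^{-3}\,dx\le\sum_j\int_\T\max\big(\ell_j,|x-c_j|/2\big)^{-3}dx\lesssim\sum_j\ell_j^{-2}\le\sum_j\frac{N(c_j,\ell_j)}v\le\frac kv .
\]
With $b=(1+\alpha)/2$ we have $\Theta(x,\ell)^b=b\int_0^\tau v^{b-1}1_{\{\ell^2N(x,\ell)>v\}}\,dv$. Summing the geometric series in $\ell$ gives $R(x)\lesssim\int_0^\tau v^{b-1}\ell_v(x)^{-3/2}\,dv$. By Minkowski's inequality,
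\[
\|R\|_{L^2}\lesssim\sqrt k\int_0^\tau v^{\alpha/2-1}\,dv\lesssim\sqrt k\,\tau^{\alpha/2}.\qedhere
\]
\end{proof}

\subsection*{Local times and sewing}
The local time $L_{s,t}$ of $w$ is defined by $\int_s^tf(w_r)\,dr=\int fL_{s,t}$. For a real fractional Brownian motion, Harang and Perkowski \cite[Section 3]{HP21} prove that almost surely $L\in C^\kappa([0,1];W^{\lambda,2}(\R))$ whenever $0\le\lambda<\frac1{2H}-\frac12$ and $0\le\kappa<1-(\lambda+\frac12)H$. Taking $\lambda$ slightly above $j+\frac12$ and using the Sobolev embedding gives \eqref{LT}.

We use the sewing lemma \cite[Lemma 4.2]{FH14} in the following form. If $|A_{s,t}-A_{s,u}-A_{u,t}|\le c|t-s|^{1+\epsilon}$ for all $s\le u\le t$, then the Riemann sums of $A$ over $[s,t]$ converge, and their limit is within $C_\epsilon c|t-s|^{1+\epsilon}$ of $A_{s,t}$. Estimate \eqref{young} is the case $A_{s,t}=(f*L_{s,t})(\xi_s)$.

\subsection*{The comparison principle}
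Let $g(t,y)$ be bounded, Lipschitz in $y$ and piecewise constant in $t$. Two solutions of the scalar equation $dV=\Delta V\,dt+g(t,V)\,dB$, driven by the same noise and started from ordered continuous data, remain ordered. This is the classical comparison principle \cite{Mue91,Kot92}, which holds equally on the circle.

Two solutions $V,V'$ therefore lie between the solutions started from $V_s\wedge V_s'$ and $V_s\vee V_s'$. The spatial integral of a solution is a martingale. Hence, if the data at time $s$ are independent of the later noise,
\begin{equation}\label{contraction}
\E\|V_t-V_t'\|_{L^1(\T)}\le\E\|V_s-V_s'\|_{L^1(\T)},\qquad t\ge s .
\end{equation}

\end{document}
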